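\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Rainbow copies of arbitrary graphs in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\proofstart}{\noindent \textbf{Proof.}\, }
\newcommand{\proofof}[1]{\noindent \textbf{Proof of #1.}\, }
\newcommand{\proofend}{\hfill $\Box$ \par \vspace{3mm}}
\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\E}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\bin}[1]{\text{\rm Bin}\left( #1 \right)}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\text{\rm rk}}
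\def\e{\epsilon}
\def\k{\kappa}

\begin{document}
\maketitle

\begin{abstract}
  Frieze and Loh proved that when the edges of $G_{n,p}$ are colored at
  random from $(1+o(1))n$ colors, a rainbow Hamilton cycle appears at
  asymptotically the same density as an ordinary one. We prove that the
  same is true of every graph or hypergraph $H$ whose threshold is of
  larger order than its fractional expectation threshold: with
  $(1+o(1))e(H)$ colors, the rainbow condition does not move the
  threshold to first order. This determines, for instance, the sharp
  threshold for rainbow clique factors. Under a stability hypothesis, the
  two hitting times are equal.

  For completely arbitrary families of $r$-sets, and any number $\k \geq
  r$ of colors, we determine the largest factor by which the rainbow
  condition can raise a threshold. It is asymptotically $\frac{\k}{r} \log
  \frac{\k}{\k-r+1}$, so the coupon collector is the worst case. We also
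  show that under exponential costs, the rainbow condition raises the
  expected optimum of any such family by a factor of at most 4, even when
  there are no spare colors.
\end{abstract}

\section{Introduction}

A set of edges in a colored graph is \emph{rainbow}\/ if no two of them
share a color. Write $G_{n,p,\k}$ for the random graph $G_{n,p}$ with an
independent uniform color from $[\k]$ on each edge. The basic question about
this model is how much harder it is to find a rainbow copy of a graph $H$
than to find any copy at all, particularly when $\k$ is barely larger than
the number of edges of $H$.

The Hamilton cycle has served as the test case. Cooper and Frieze \cite{CF}
found a rainbow one \whp\footnote{We use \whp\ (\emph{with high
probability}) for events whose probability tends to 1.} with both $p$ and
$\k$ within constant factors of their trivial lower bounds. Frieze and Loh
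\cite{FL} then showed that $p = (1+o(1)) \frac{\log n}{n}$ and $\k =
(1+o(1))n$ suffice, so that the colors cost nothing to first order, and they
asked whether even the hitting times agree. Ferber and Krivelevich \cite{FK}
reached $p = \frac{\log n + \log\log n + \omega(1)}{n}$ with $(1+\theta)n$
colors, for fixed $\theta > 0$. Exactly $n$ colors suffice at $p = \frac{K
\log n}{n}$, by work of Bal and Frieze \cite{BF} and Ferber \cite{Fer}. The
two sharp results depend on the special structure of Hamilton cycles.

There are also theorems which apply to every graph $H$ with $r$ edges. Bell,
Frieze and Marbach \cite{BFM} and Han and Yuan \cite{HY} proved rainbow
versions of the spread theorem of Frankston, Kahn, Narayanan and Park
\cite{FKNP}. Aigner-Horev, Hefetz, Person and Trushkin \cite{AHPT} deduced
that in any host graph, a palette of exactly $r$ colors costs at most a
factor $O(\log r)$ in density. The closest predecessor of our work is the
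following consequence of a coupling of McDiarmid \cite{McD}.

\begin{theorem*}
  (See \cite{FK}, Theorem 1.2.) Let $H$ have $r \leq \k$ edges, and
  suppose that $p' = \frac{\k}{\k-r+1} \cdot p \leq 1$. Then $G_{n,p',\k}$
  is at least as likely to contain a rainbow copy of $H$ as $G_{n,p}$ is
  to contain a copy of $H$.
\end{theorem*}

\noindent With $(1+\theta)r$ colors, this loses a factor of about
$1+1/\theta$. None of these general results preserves a sharp threshold
unless $\k \gg r$. Our purpose is to find the optimal loss, and to show that
for a very large class of structures there is no loss at all.

We work in an abstract setting. Let $X$ be a finite set, and let $\cF$ be a
nonempty family of nonempty subsets of $X$, each of size at most $r$, where
$r \geq 2$. We refer to these as \emph{members}. Every element of $X$ gets an
independent uniform color from $[\k]$, where $\k \geq r$. For $W \subset X$,
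the random set $W_p$ keeps each element of $W$ independently with
probability $p$. Two parameters control our results. The first is
\begin{equation}
  \label{eq:Lambda}
  \Lambda = \frac{\k}{r-1} \log \frac{\k}{\k-r+1}
  = \int_0^1 \frac{du}{1 - (r-1)u/\k} \geq 1.
\end{equation}
A coupon collector needs about $\Lambda r$ draws to see $r$ of the $\k$
colors. We have $\Lambda \sim \log r$ when $\k = r$, and the integral shows
that
\begin{equation}
  \label{ineq:Lambda}
  \Lambda \leq (1+\theta) \log(1 + 1/\theta) \leq 2 \log (2/\theta)
  \qquad \text{if $\k \geq (1+\theta)r$ and $0 < \theta \leq 1$.}
\end{equation}
For the second, let $\Gamma$ be a group of permutations of $X$ which
preserves $\cF$, let $\sigma \in \Gamma$ be uniformly random, and put
\begin{displaymath}
  p_* = \max_{S \in \cF} \ \max_{\emptyset \neq T \subset X} \
  \pr{T \subset \sigma S}^{1/|T|}.
\end{displaymath}
In the main example, $X$ is the edge set of $K_n$ or of a complete uniform
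hypergraph, $\cF$ consists of the copies of $H$, and $\Gamma$ is induced by
the permutations of the vertices. Then $p_* = p_*(H)$ is, up to a constant,
the fractional expectation threshold of $H$. It is a first moment quantity,
and the threshold of $H$ lies between $p_*/2$ and $O(p_* \log r)$; see
\cite{FKNP, MNSZ}.

Finally, list the elements of $X$ in a uniformly random order, and let
$X^{(m)}$ consist of the first $m$. Let $\tau$ be the least $m$ for which
$X^{(m)}$ contains a member. For a sequence of families with $r \to \infty$,
say that $\tau$ is \emph{$\e$-stable}\/ if \whp\ there is a set $K \subset
X^{(\tau)}$, of size at most $r^{1/3}$, with the following property. If each
element of $X^{(\tau)} \setminus K$ is deleted independently with
probability $\e$, then some member survives with conditional probability
$1-o(1)$. Informally, the obstructions at time $\tau$ are few and local.

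\begin{theorem}
  \label{th:main}
  For every $0 < \e \leq \frac{1}{2}$ there is a constant $C$ such that the
  following hold as $r \to \infty$, for all $\k \geq r$.
  \begin{description}
  \item[(a)] For every $W \subset X$,
    \begin{displaymath}
      \pr{W \text{ contains a rainbow member}} \geq
      \pr{W_{(1-\e)/\Lambda} \text{ contains a member}} - o(1).
    \end{displaymath}
  \item[(b)] If $C \Lambda p_* \leq p \leq 1$, then
    \begin{displaymath}
      \pr{X_p \text{ contains a rainbow member}} \geq
      \pr{X_{(1-\e)p} \text{ contains a member}} - o(1).
    \end{displaymath}
  \item[(c)] Suppose that $\log |X| \leq \sqrt{r}$, that $\tau \geq C
    \Lambda p_* |X|$ \whp, and that $\tau$ is $\e$-stable. Then $X^{(\tau)}$
    contains a rainbow member \whp.
  \end{description}
\end{theorem}

The error terms in (a) and (b) depend only on $r$ and $\e$. Part (a) uses no
symmetry and applies to every host. Taking $W = X_p$, it says that colors
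raise any threshold by a factor of at most $(1+o(1))\Lambda$. This replaces
the factor $1/\theta$ of \cite{FK} by $\log(1/\theta)$, and the factor
$O(\log r)$ of \cite{AHPT} by $(1+o(1)) \log r$. Part (b) is the main
contribution. It extends the theorem of Frieze and Loh to every graph whose
threshold is not of first moment order, and it does so without any knowledge
of where that threshold is.

\begin{corollary}
  \label{cor:free}
  Let $H = H_n$ be a graph with at most $n$ vertices and $r \to \infty$
  edges. Suppose that $G_{n,p}$ contains $H$ \whp, where $p_*(H) \ll p \leq
  \frac{1}{2}$. Let $\k \geq (1+\theta)r$, where $0 < \theta \leq 1$ and
  $\log(2/\theta) \ll p/p_*(H)$. Then for some $p' = (1+o(1))p$, the graph
  $G_{n,p',\k}$ contains a rainbow copy of $H$ \whp. The same holds for
  uniform hypergraphs.
\end{corollary}

Note that $\theta$ can always be taken to be $o(1)$. The corollary covers
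all bounded degree spanning trees, and the $F$-factors for all strictly
1-balanced $F$. Here are two explicit consequences of parts (b) and (c).

\begin{corollary}\
  \label{cor:examples}
  \begin{description}
  \item[(a)] Fix $s \geq 3$, let $s$ divide $n$, and let $\k \geq \big(1 +
    \frac{1}{\log n}\big) \frac{(s-1)n}{2}$. The sharp threshold for a
    rainbow $K_s$-factor in $G_{n,p,\k}$ is $((s-1)! \log
    n)^{1/\binom{s}{2}} \, n^{-2/s}$.
  \item[(b)] There is a constant $c > 0$ such that with $\k \geq n +
    n^{1-c}$ colors, \whp\ the random graph process has a rainbow Hamilton
    cycle as soon as its minimum degree is two.
  \end{description}
\end{corollary}

Parts (a) and (b) of Theorem \ref{th:main} are both tight, as is shown by a
matching $H$ with $r = o(n)$ edges. We check in Section \ref{sec:examples}
that its threshold is $(1+o(1)) p_*$, whereas below $(1-o(1))\Lambda p_*$
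there are not even $r$ different colors present. So the factor $\Lambda$ in
(a) is asymptotically optimal for every palette size, and the hypothesis of
(b) is optimal up to the value of $C$.

The same method applies to minimum cost problems, where the logarithm
disappears. Give each $x \in X$ an independent exponential cost of mean 1,
and let $Z$ be the least total cost of a member. In the colored version, each
pair $(x,c) \in X \times [\k]$ has an independent exponential cost of mean
$\k$, so that the cheapest color of $x$ has a cost of mean 1. Let $Z_\k$ be
the least total cost of a member whose elements are given distinct colors.

\begin{theorem}
  \label{th:cost}
  For every $\cF$ and all $\k \geq r$,
  \begin{displaymath}
    \E{Z} \ \leq \ \E{Z_\k} \ \leq \
    \frac{4}{\big(1 + \sqrt{1 - r/\k}\big)^2} \cdot \E{Z} \ \leq \ 4 \, \E{Z}.
  \end{displaymath}
\end{theorem}

Earlier bounds for cheap rainbow structures, due to Bennett, Dubroff, Frieze
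and Pegden \cite{BDFP}, concern the model with one color per edge and go
through spread measures. Theorem \ref{th:cost} compares directly with the
uncolored optimum. It also gives an elementary proof, with explicit
constants, of the order of magnitude in the random axial assignment problem.
That order was conjectured by Frieze and Sorkin \cite{FS} and established in
\cite{FKNP}.

Our main tool is McDiarmid's coupling, in the form used in \cite{FK}, with
one new ingredient. That argument reveals the colors one element at a time,
and charges every element as though $r-1$ colors were already taken. In fact
an element competes only with those revealed before it. We therefore
\emph{design the order}, so that the elements which are hard to replace come
first, and only a small set of interchangeable elements sees a depleted
palette. For (b) and (c), a suitable order is supplied by the fragmentation
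method of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and of \cite{FKNP}, in
the form due to Park and Pham \cite{PP}.

Section \ref{sec:coupling} contains the ordered coupling and the proof of
Theorem \ref{th:cost}. Section \ref{sec:overview} reduces Theorem
\ref{th:main} to three lemmas, which are proved in Section \ref{sec:lemmas}.
The corollaries and the tightness example are in Section \ref{sec:examples},
and Section \ref{sec:conclusion} discusses what remains. Logarithms are
natural unless a base is shown. We write $f \ll g$ for $f = o(g)$, and
$(n)_v$ for $n(n-1) \cdots (n-v+1)$.

\section{Ordered colorings and minimum cost}
\label{sec:coupling}

Let $I$ be a finite linearly ordered set. For $i \in S \subset I$, the
\emph{rank}\/ of $i$ in $S$ is $\rk_S(i) = |\{i' \in S : i' \leq i\}|$. The
next lemma compares a colored problem with an uncolored one in which the cost
of an element depends on its rank.

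\begin{lemma}
  \label{lem:coupling}
  Let $\cS$ be a family of subsets of $I$, each of size at most $\k$. For
  each $i \in I$, let $(w_i(c))_{c \in [\k]}$ be a random vector with entries
  in $[0,\infty]$, and let $U_i$ be uniform on $[0,1]$, all these objects
  being independent. Let $v_{i,j} : [0,1] \to [0,\infty]$ be nondecreasing
  functions such that
  \begin{equation}
    \label{ineq:one-step}
    \pr{\min_{c \notin D} w_i(c) \leq b} \ \geq \ \pr{v_{i,j}(U_i) \leq b}
  \end{equation}
  for all $i \in I$, $j \in [\k]$, $0 \leq b < \infty$, and $D \subset [\k]$
  with $|D| = j-1$. Then for every real $y$,
  \begin{displaymath}
    \pr{\min_{S, \varphi} \sum_{i \in S} w_i(\varphi(i)) \leq y}
    \ \geq \
    \pr{\min_{S} \sum_{i \in S} v_{i,\rk_S(i)}(U_i) \leq y},
  \end{displaymath}
  where $S$ ranges over $\cS$, and $\varphi$ over injections from $S$ to
  $[\k]$.
\end{lemma}

\proofstart Identify $I$ with $\{1, \ldots, |I|\}$. A \emph{$k$-solution}\/
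is a set $S \in \cS$ together with an injection $\varphi : S \cap [k] \to
[\k]$. Its cost is
\begin{displaymath}
  \sum_{i \in S, \, i \leq k} w_i(\varphi(i)) +
  \sum_{i \in S, \, i > k} v_{i,\rk_S(i)}(U_i).
\end{displaymath}
Let $A_k$ be the event that some $k$-solution costs at most $y$. It suffices
to prove that $\pr{A_k} \geq \pr{A_{k-1}}$ for each $k \geq 1$. Condition on
$w_i$ and $U_i$ for all $i \neq k$. If some $(k-1)$-solution of cost at most
$y$ avoids $k$, then both events hold, so assume otherwise.

Consider the $(k-1)$-solutions $\pi = (S,\varphi)$ with $k \in S$ whose
elements other than $k$ cost at most $y$ in total. Write that total as $y -
b_\pi$, and put $j_\pi = \rk_S(k)$. The image $D_\pi$ of $\varphi$ has size
$j_\pi - 1$. Now $A_{k-1}$ is the union of the finitely many events
$v_{k,j_\pi}(U_k) \leq b_\pi$. Each says that $U_k$ lies in an initial
interval of $[0,1]$, so they are nested, and the union equals one of them
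(or is empty). For that $\pi$, the event $\min_{c \notin D_\pi} w_k(c) \leq
b_\pi$ implies $A_k$, and by \eqref{ineq:one-step} it is at least as likely.
\proofend

For Theorem \ref{th:main} we need only the following case.

\begin{corollary}
  \label{cor:coupling}
  Color $I$ independently and uniformly from $[\k]$. The probability that
  some $S \in \cS$ is rainbow is at least the probability that some $S \in
  \cS$ satisfies
  \begin{equation}
    \label{ineq:accepted}
    U_i \leq 1 - \frac{\rk_S(i) - 1}{\k} \qquad \text{for all } i \in S.
  \end{equation}
\end{corollary}

\proofstart Let $w_i(c)$ be 0 if $i$ has color $c$, and 1 otherwise. Let
$v_{i,j}(u)$ be 0 if $u \leq 1 - \frac{j-1}{\k}$, and 1 otherwise. Apply Lemma
\ref{lem:coupling} with $y = 0$. \proofend

\proofof{Theorem \ref{th:cost}} The lower bound follows by giving each $x$
the cost of its cheapest color. For the upper bound, define $h(u) =
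\E{\frac{\k}{\k - B}}$, where $B \sim \bin{r-1,u}$. This is a polynomial in
$u$, and we claim that
\begin{equation}
  \label{ineq:h}
  h(u) \leq \frac{1}{1 - ru/\k} \qquad \text{for } 0 \leq u < 1.
\end{equation}
Put $g(z) = u + (1-u)z$. Since $\frac{1}{\k-B} = \int_0^1 z^{\k-B-1} \, dz$, we
have $h(u) = \k \int_0^1 z^{\k-r} g(z)^{r-1} \, dz$. Also $g(z) \geq z$ on
$[0,1]$, so
\begin{displaymath}
  \frac{d}{dz} \left( z^{\k-r} g(z)^r \right) \geq
  \big( \k - r + r(1-u) \big) \, z^{\k-r} g(z)^{r-1}.
\end{displaymath}
Integrating over $[0,1]$ gives \eqref{ineq:h}.

Fix a positive integer $M$, and let $\lambda_1, \ldots, \lambda_M$ have sum 1,
with $\lambda_m$ proportional to $\sqrt{h(m/M)}$. Let $I = [M] \times X$,
ordered lexicographically, and let $\cS$ consist of the sets $\{(m(x),x) : x
\in S\}$, for all $S \in \cF$ and all maps $m : S \to [M]$. Let the costs
$w_{(m,x)}(c)$ be independent exponentials of rate $\lambda_m/\k$. Their
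minimum over $m$ has mean $\k$, so the colored optimum for $\cS$ is
distributed as $Z_\k$. With $\xi_{m,x} = -\log(1 - U_{(m,x)})$, condition
\eqref{ineq:one-step} holds with equality for
\begin{displaymath}
  v_{(m,x),j}(U_{(m,x)}) = \frac{\xi_{m,x}}{\lambda_m} \cdot \frac{\k}{\k-j+1}.
\end{displaymath}

We now exhibit a cheap solution of the uncolored problem. Let $w(x) = M
\min_m \xi_{m,x}$, and let $m(x)$ attain this minimum. The $w(x)$ are
independent exponentials of mean 1, and the $m(x)$ are independent, uniform
on $[M]$, and independent of $w$. Let $S$ be the cheapest member under $w$,
and use $\{(m(x),x) : x \in S\}$. Given $w$ and $m(x) = m$, the number of
elements of this set preceding $(m,x)$ is stochastically at most
$\bin{r-1,m/M}$. Lemma \ref{lem:coupling} therefore gives
\begin{displaymath}
  \E{Z_\k} \leq \E{Z} \cdot \frac{1}{M} \sum_{m=1}^M \frac{h(m/M)}{M \lambda_m}
  = \E{Z} \cdot \left( \frac{1}{M} \sum_{m=1}^M \sqrt{h(m/M)} \right)^2.
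\end{displaymath}
Let $M \to \infty$, and use \eqref{ineq:h} together with $\int_0^1 (1 -
ru/\k)^{-1/2} \, du = 2/(1 + \sqrt{1 - r/\k})$. \proofend

A color can be viewed as one more coordinate. An \emph{axial assignment}\/ in
$[n]^d$ is a set of $n$ points, no two of which agree in any coordinate. Let
$A_d$ be the least cost of one, under independent exponential costs of mean
1. When $\cF$ is the family of assignments in $[n]^d$, the variable $Z_n$ is
distributed as $n A_{d+1}$. Starting from $\E{A_1} = n$, Theorem \ref{th:cost}
gives $\E{A_d} \leq 4^{d-1} n^{2-d}$. Starting instead from the formula
$\E{A_2} = \sum_{i \leq n} i^{-2}$ of \cite{LW, NPS}, we get
\begin{displaymath}
  \E{A_d} \leq 4^{d-2} \, \zeta(2) \, n^{2-d}
  \qquad \text{for all $n$ and all $d \geq 2$.}
\end{displaymath}
In the other direction, a union bound gives $\pr{A_d \leq y} \leq (n!)^{d-2}
y^n$, so $\E{A_d} \geq (1-o(1)) (e/n)^{d-2}$ for each fixed $d$. Hence the
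constant 4 in Theorem \ref{th:cost} cannot be lowered below $e$.

\section{Proof of Theorem \ref{th:main}: high level description}
\label{sec:overview}

\subsection{Main steps}

Corollary \ref{cor:coupling} replaces the coloring by a random thinning,
which becomes more severe as we move through the order. Suppose we reveal a
block of elements at a time. A block is thinned very little if the member we
seek has few elements in it and in the earlier blocks. The final block is
the expensive one, and we put it in a carefully biased random order. This
gives our first lemma.

\begin{lemma}
  \label{lem:blocks}
  There is a function $\eta = \eta(r) \to 0$ with the following property. Let
  $W \subset X$ be partitioned as $B_1 \cup \cdots \cup B_k \cup Y$, where $k
  \geq 0$, and let $0 = t_0 \leq t_1 \leq \cdots \leq t_k = t \leq
  \frac{2r}{3}$. Call a member $S$ \emph{admissible} if $|S \cap (B_1 \cup
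  \cdots \cup B_i)| \leq t_i$ for all $i$. Form $R \subset W$ by keeping
  elements independently, those of $B_i$ with probability at most $1 -
  t_i/\k$, and those of $Y$ with probability at most $(1-\eta)(1 -
  t/r)/\Lambda$. Then
  \begin{displaymath}
    \pr{W \text{ contains a rainbow member}} \geq
    \pr{R \text{ contains an admissible member}} - \eta.
  \end{displaymath}
\end{lemma}

For part (b), we want the first block to hold nearly all of $X_p$, but only
a small fraction of the member. The next lemma says that a sprinkling of
density $O(p_*)$ is enough to move most of a member out of that block.

\begin{lemma}
  \label{lem:fragment}
  Let $\frac{1}{r} \leq \delta \leq \frac{1}{2}$ and $j = \lceil \log_2
  (1/\delta) \rceil$, and suppose that $w = 64 p_* < 1$. Let $Y_1, \ldots,
  Y_j$ be independent copies of $X_w$. Let $V$ be a random subset of $X$,
  independent of them, whose distribution is $\Gamma$-invariant. With
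  probability at least $1 - 2 \cdot 4^{-\delta r}$, either $V$ contains no
  member, or $V \cup Y_1 \cup \cdots \cup Y_j$ contains a member $S$ with
  \begin{displaymath}
    |S \setminus Y_1| \leq r/2
    \qquad \text{and} \qquad
    |S \setminus (Y_1 \cup \cdots \cup Y_j)| \leq \delta r.
  \end{displaymath}
\end{lemma}

Combining these, we show that for almost every set $G$, a random coloring is
no more damaging than deleting an $\e$-fraction of $G$. The failure
probability is exponentially small, and a few elements can be shielded from
the deletion. Both features are needed for the hitting time.

\begin{lemma}
  \label{lem:compare}
  For every $0 < \e \leq \frac{1}{2}$ there is a constant $C$ such that the
  following holds for large $r$. Let $C \Lambda p_* \leq p \leq 1$, let $0 \leq
  k \leq r^{1/3}$ be an integer, and put $\beta = 2(|X|+1)^k \, 2^{-\e r/4}$.
  Call a set $G \subset X$ \emph{good} if every $K \subset G$ with $|K| \leq k$
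  satisfies
  \begin{displaymath}
    \pr{G \text{ contains a rainbow member}} \geq
    \pr{K \cup G_{1-\e} \text{ contains a member}} - \beta - \eta - r^{-1/3}.
  \end{displaymath}
  Then $X_p$ is good with probability at least $1 - \beta$.
\end{lemma}

\subsection{Deduction of the theorem}

Part (a) is Lemma \ref{lem:blocks} with $k = 0$, because $\eta \leq \e$ for
large $r$. For part (b), apply Lemma \ref{lem:compare} with $k = 0$, so that
$\beta = o(1)$, and average its inequality over $G = X_p$.

For part (c), put $N = |X|$ and $k = \lfloor r^{1/3} \rfloor$. Since $\log N
\leq \sqrt{r}$, we have $N(N+1)\beta = o(1)$. Let $C \Lambda p_* N \leq m \leq
N$. The set $X^{(m)}$ is distributed as $X_{m/N}$ conditioned to have size
$m$. This is the most likely size, so it has probability at least
$\frac{1}{N+1}$. The definition of a good set does not involve $p$, and hence
$X^{(m)}$ fails to be good with probability at most $(N+1)\beta$. A union
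bound over $m$ shows that $X^{(\tau)}$ is good \whp. The colors are
independent of the process, so we may apply the inequality of Lemma
\ref{lem:compare} to $G = X^{(\tau)}$, with the set $K$ provided by
stability. Its right hand side is $1 - o(1)$. \proofend

\section{Proofs of intermediate lemmas}
\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:blocks}}

We may assume that $r$ is large, by taking $\eta = 1$ otherwise. Put $L = \log
\frac{\k}{\k-r+1}$, so that $\k L = (r-1)\Lambda$. The function $y \log(1 +
\frac{r-1}{y})$ increases with $y$, and so
\begin{equation}
  \label{ineq:L}
  (\k-r+1) L \geq \log r.
\end{equation}
Let $\xi = (\log r)^{-1/5}$, $b = (\log r)^{1/2}$, and $\gamma =
(1-\xi)(r-t)$, and define
\begin{displaymath}
  a(u) = \frac{\k - r + \max\{1, \gamma u - b\}}{\k} \in (0,1],
  \qquad
  J = \int_0^1 \frac{du}{a(u)}.
\end{displaymath}
Splitting the integral at $u = (b+1)/\gamma$ and using \eqref{ineq:L}, we find
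\begin{displaymath}
  J \leq \frac{b+1}{\gamma} \cdot \frac{\k}{\k-r+1} + \frac{\k L}{\gamma}
  \leq \frac{\k L}{\gamma} \left( 1 + \frac{b+1}{\log r} \right)
  \leq \frac{\Lambda}{1 - t/r} \cdot \frac{1 + (b+1)/\log r}{1-\xi}.
\end{displaymath}
The last factor tends to 1, so for a suitable $\eta(r) \to 0$,
\begin{equation}
  \label{ineq:J}
  1/J \geq (1-\eta)(1 - t/r)/\Lambda.
\end{equation}

Give each $y \in Y$ an independent \emph{label}\/ $u_y \in [0,1]$, with density
$\frac{1}{J a(u)}$. Order $W$ by listing $B_1, \ldots, B_k$ in turn, each in
any fixed order, and then $Y$ in \emph{decreasing}\/ order of label. Let
$(U_x)_{x \in W}$ be independent uniform variables, independent of the
labels. Apply Corollary \ref{cor:coupling} conditionally on the labels. It
remains to bound from below the probability that some member contained in
$W$ satisfies \eqref{ineq:accepted}. Define
\begin{displaymath}
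  R' = \bigcup_{i=1}^k \{x \in B_i : U_x \leq 1 - t_i/\k\}
  \ \cup \ \{y \in Y : U_y \leq a(u_y)\}.
\end{displaymath}
The bias in the labels exactly cancels the thinning. That is, each $y \in Y$
lies in $R'$ with probability $1/J$, and given $R'$, the labels on $R' \cap Y$
are independent and uniform on $[0,1]$. By \eqref{ineq:J}, the set $R'$ is at
least as likely as $R$ to contain an admissible member.

Condition on such an $R'$, and choose an admissible $S \subset R'$ by a rule
which depends only on the set $R'$. An element $x \in S \cap B_i$ has rank at
most $t_i$, so it satisfies \eqref{ineq:accepted}. To treat $S \cap Y$, put $t'
= |S \setminus Y| \leq t$. Add independent uniform dummy labels to those of $S
\cap Y$, to make $r - t'$ labels in all, and let $N(u)$ count the labels which
are at most $u$. For $y \in S \cap Y$ we have $N(u_y) \geq 1$ and
\begin{displaymath}
  \rk_S(y) - 1 \leq t' + \big( r - t' - N(u_y) \big) = r - N(u_y).
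\end{displaymath}
Thus if $N(u) \geq \gamma u - b$ for all $u \in [0,1]$, then every $y \in S \cap
Y$ has
\begin{displaymath}
  U_y \leq a(u_y) \leq \frac{\k - r + N(u_y)}{\k}
  \leq 1 - \frac{\rk_S(y)-1}{\k},
\end{displaymath}
as required.

If instead $N(u) < \gamma u - b$ for some $u$, then the integer $i = N(u)$
satisfies $N(z_i) \leq i$, where $z_i = (i+b)/\gamma < 1$. For fixed $i$, the
variable $N(z_i)$ is binomial with mean at least $(r-t) z_i = (i+b)/(1-\xi)$.
By the Chernoff bound, the probability that this happens for some $i$ is at
most
\begin{displaymath}
  \sum_{i \geq 0} e^{-\xi^2 (i+b)/2} \leq 4 \xi^{-2} e^{-\xi^2 b/2}
  = 4 (\log r)^{2/5} \exp\left\{ -\tfrac{1}{2} (\log r)^{1/10} \right\}.
\end{displaymath}
This tends to 0, and we enlarge $\eta$ to exceed it. \proofend

\subsection{Proof of Lemma \ref{lem:fragment}}

This is the minimal fragment argument of Park and Pham \cite{PP}. We include
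it because we need to track the first round separately. If $V$ contains a
member, let $S_0$ be a uniformly random member contained in $V$. The
distribution of $S_0$ is $\Gamma$-invariant, so the definition of $p_*$ gives
\begin{equation}
  \label{ineq:spread}
  \pr{S_0 \text{ exists and } T \subset S_0} \leq p_*^{|T|}
  \qquad \text{for all } T \subset X.
\end{equation}
Let $\cH_0 = \cF$, and for $1 \leq i \leq j$ let
\begin{displaymath}
  \cH_i = \{ A \setminus Y_i : A \in \cH_{i-1}, \ |A \setminus Y_i| \leq 2^{-i} r \}.
\end{displaymath}
Each set in $\cH_j$ has the form $S \setminus (Y_1 \cup \cdots \cup Y_j)$ for a
member $S$ with $|S \setminus Y_1| \leq r/2$, and has size at most $2^{-j} r \leq
\delta r$. So it suffices to show that $S_0$, when it exists, is very likely to
contain a set from $\cH_j$.

Fix $i$, and condition on $Y_1, \ldots, Y_{i-1}$. Write $\cH = \cH_{i-1}$, $Y =
Y_i$, and $\ell = 2^{1-i} r$, so that all sets in $\cH$ have size at most $\ell$.
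For $A \in \cH$, let $T(A,Y)$ be a smallest set of the form $A' \setminus Y$,
with $A' \in \cH$ and $A' \subset A \cup Y$; ties are broken by a fixed rule.
Then $T(A,Y) \subset A$. Let $\cU_i$ be the collection of those sets $T(A,Y)$
which have size greater than $\ell/2$. All the others belong to $\cH_i$.
Consequently, if $S_0$ contains a set from $\cH_{i-1}$, then it contains a set
from $\cH_i \cup \cU_i$.

To bound the size of $\cU_i$, choose a set $A_Q \in \cH$ inside each $Q \subset
X$ which contains one. Suppose that $T = T(A,Y)$ has size $m$, and let $Q = Y
\cup T$. Then $A_Q$ is defined, $A_Q \subset A \cup Y$, and $A_Q \setminus Y
\subset T$. The minimality of $T$ forces $T \subset A_Q$. So each $Q$ arises
from at most $\binom{\lfloor \ell \rfloor}{m}$ pairs $(Y,T)$ with $|T| = m$. For
such a pair, $\pr{X_w = Y} \leq w^{-m} \, \pr{X_w = Q}$. Summing over $Q$ and
$m$,
\begin{displaymath}
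  \E{\sum_{T \in \cU_i} p_*^{|T|}}
  \leq \sum_{m > \ell/2} \binom{\lfloor \ell \rfloor}{m}
  \left( \frac{p_*}{w} \right)^m
  \leq 2^\ell \cdot 64^{-\ell/2} = 4^{-\ell}.
\end{displaymath}
Since $S_0$ is independent of the $Y$'s, \eqref{ineq:spread} shows that it
contains a set from $\cU_i$ with probability at most $4^{-\ell}$. The smallest
value of $\ell$ is $2^{1-j} r > \delta r \geq 1$, and the values double. Hence
the sum over $i$ is at most $2 \cdot 4^{-\delta r}$. \proofend

\subsection{Proof of Lemma \ref{lem:compare}}

Let $\delta = \e/4$, $j = \lceil \log_2(1/\delta) \rceil$, and $C = 128(4+3j)/\e$.
Put $w = 64 p_*$ and $w' = (1-w) - (1-w)^j$. The hypothesis on $p$ gives
\begin{equation}
  \label{ineq:budget}
  (4\Lambda + 3j) w \leq 2 \delta p,
\end{equation}
so that $w < 1$ and $0 \leq w' \leq jw$. We take $r$ large enough that $r^{1/3}
\leq \delta r$ and $\eta \leq \frac{1}{4}$.

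\subsubsection{Three blocks}

Given $G = X_p$, split it as $G = D \cup M \cup E$ by assigning its elements
independently. Each goes to $E$ with probability $4 \Lambda w/p$, to $M$ with
probability $3w'/p$, and to $D$ otherwise. By \eqref{ineq:budget}, the last
probability is at least $1 - 2\delta$. Then thin the three parts
independently, to obtain
\begin{displaymath}
  D' = D_{1-2\delta}, \qquad M' = M_{1/3}, \qquad E' = E_{1/(4\Lambda)}.
\end{displaymath}
Given $G$, the set $D'$ is distributed as $G_\alpha$ for some $\alpha \geq
(1-2\delta)^2 \geq 1-\e$.

Let $\cB$ be the event that for some $K \subset X$ with $|K| \leq k$, the set $K
\cup D'$ contains a member, but $K \cup D' \cup M' \cup E'$ contains no member
$S$ with
\begin{equation}
  \label{ineq:loaded}
  |S \setminus E'| \leq r/2
  \qquad \text{and} \qquad
  |S \setminus (M' \cup E')| \leq \delta r.
\end{equation}

\subsubsection{The event $\cB$ is rare}

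Without conditioning on $G$, the elements of $X$ fall independently into
$E'$, $M'$, $D'$, or none of these. The first three outcomes have
probabilities $w$, $w'$, and $\alpha p$. In particular $\alpha p \leq 1 - w - w' =
(1-w)^j$. Let $Y_1, \ldots, Y_j$ be independent copies of $X_w$, and let $V_0$ be
an independent copy of $X_z$, where $z = \alpha p/(1-w)^j$. Then $(E', M', D')$
has the same distribution as
\begin{displaymath}
  \big( Y_1, \ \ (Y_2 \cup \cdots \cup Y_j) \setminus Y_1, \ \
  V_0 \setminus (Y_1 \cup \cdots \cup Y_j) \big).
\end{displaymath}
In this representation, if $K$ witnesses $\cB$, then the conclusion of Lemma
\ref{lem:fragment} fails for $V = V_0 \cup K$. Now choose $K$ uniformly at
random among the at most $(|X|+1)^k$ sets of size at most $k$, independently
of everything else. The distribution of $V_0 \cup K$ is $\Gamma$-invariant, so
Lemma \ref{lem:fragment} applies and yields
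\begin{displaymath}
  \pr{\cB} \leq (|X|+1)^k \cdot 2 \cdot 4^{-\delta r} \leq \beta^2.
\end{displaymath}
By Markov's inequality, with probability at least $1-\beta$ the set $G$
satisfies $\pr{\cB \mid G} \leq \beta$. We finish by showing that every such $G$
is good.

\subsubsection{Revealing the colors}

Fix such a $G$, and fix $K \subset G$ with $|K| \leq k$. Conditionally on $(D, M,
E)$, apply Lemma \ref{lem:blocks} to $W = G$, with
\begin{displaymath}
  B_1 = K, \qquad B_2 = D \setminus K, \qquad B_3 = M \setminus K, \qquad
  Y = E \setminus K,
\end{displaymath}
and $(t_1, t_2, t_3) = (k, 2\delta r, \frac{2r}{3})$. Let $R$ be the union of $(D'
\cup M' \cup E') \setminus K$ and an independent copy of $K_{1-k/\k}$. The
retention probabilities are permitted by the lemma, because
\begin{displaymath}
  1 - 2\delta \leq 1 - \frac{t_2}{\k}, \qquad
  \frac{1}{3} \leq 1 - \frac{t_3}{\k}, \qquad
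  \frac{1}{4\Lambda} \leq \frac{1-\eta}{3\Lambda}.
\end{displaymath}
All of $K$ is kept with probability at least $1 - k^2/\k \geq 1 - r^{-1/3}$.
Suppose that this happens, that $K \cup D'$ contains a member, and that $\cB$
does not occur. Then $R$ contains a member $S$ which satisfies
\eqref{ineq:loaded}. Since $k \leq \delta r \leq r/8$, this member has
\begin{displaymath}
  |S \cap B_1| \leq t_1, \qquad
  |S \cap (B_1 \cup B_2)| \leq k + \delta r \leq t_2, \qquad
  |S \cap (B_1 \cup B_2 \cup B_3)| \leq k + \frac{r}{2} \leq t_3,
\end{displaymath}
so it is admissible. Averaging over $(D, M, E)$, we conclude that $G$
contains a rainbow member with probability at least
\begin{displaymath}
  \pr{K \cup G_\alpha \text{ contains a member}} - \beta - r^{-1/3} - \eta.
\end{displaymath}
As $\alpha \geq 1-\e$, the set $G$ is good. \proofend

\section{Applications and tightness}
\label{sec:examples}

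\subsection{Sharp thresholds}

\proofof{Corollary \ref{cor:free}} By \eqref{ineq:Lambda}, we have $\Lambda p_*
\ll p$. For each fixed $0 < \e \leq \frac{1}{2}$, Theorem \ref{th:main}(b) then
gives a rainbow copy \whp\ at density $p/(1-\e)$. Now let $\e$ tend to 0
sufficiently slowly. \proofend

To apply this, we use a standard estimate for $p_*$. Let $m_1(H)$ be the
maximum of $\frac{e(H')}{v(H')-1}$ over subgraphs $H' \subset H$ with at least
two vertices.

\begin{lemma}
  \label{lem:pstar}
  If $H$ has at most $n$ vertices and maximum degree $\Delta \leq n/e^2$, then
  $p_*(H) \leq (e^2 \Delta/n)^{1/m_1(H)}$.
\end{lemma}

\proofstart Let $T$ be a nonempty edge set which embeds in $H$, spanning $v$
vertices and $c$ components. Then $v \leq 2(v-c)$ and $|T| \leq m_1(H)(v-c)$.
There are at most $n^c \Delta^{v-c}$ embeddings of $T$ in $H$, and $(n)_v \geq
(n/e)^v$. So a random copy of $H$ contains $T$ with probability at most
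\begin{displaymath}
  \frac{n^c \Delta^{v-c}}{(n)_v} \leq
  \left( \frac{e^2 \Delta}{n} \right)^{v-c} \leq
  \left( \frac{e^2 \Delta}{n} \right)^{|T|/m_1(H)},
\end{displaymath}
as claimed. \proofend

A bounded degree spanning tree therefore has $p_* = O(1/n)$, while its
threshold is at least that of connectivity. So Corollary \ref{cor:free}
applies to it, with any $\theta = n^{-o(1)}$. For a strictly 1-balanced graph
$F$, an $F$-factor has $p_* = O(n^{-1/m_1(F)})$, while its threshold has order
$n^{-1/m_1(F)} (\log n)^{1/e(F)}$ by the theorem of Johansson, Kahn and Vu
\cite{JKV}. Thus the sharp threshold found by Burghart, Heckel, Kaufmann,
M\"uller and Pasch \cite{BHKMP} is also the rainbow threshold, with a
$(1+o(1))$-optimal number of colors.

\vspace{3mm}

\proofof{Corollary \ref{cor:examples}(a)} The stated density is the sharp
threshold for an uncolored $K_s$-factor, by Kahn's theorem \cite{Kahn} and the
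couplings of Riordan \cite{Rio} and Heckel \cite{Hec}. Lemma \ref{lem:pstar}
gives $p_* = O(n^{-2/s})$, so Corollary \ref{cor:free} applies with $\theta =
1/\log n$. \proofend

\subsection{Hitting times}

Stability can be read off from resilience results. We use the following
case of a theorem of Montgomery \cite{Mon} and of Nenadov, Steger and Truji\'c
\cite{NST}.

\begin{theorem}
  \label{th:resilient}
  In the random graph process, \whp\ the first graph of minimum degree two
  is Hamiltonian, and it remains so after the deletion of any set of edges
  which includes at most a third of the edges at each vertex.
\end{theorem}

\proofof{Corollary \ref{cor:examples}(b)} Let $\cF$ be the family of Hamilton
cycles, so that $r = n$ and \whp\ $\tau$ is the hitting time of minimum degree
two. Let $K$ be the set of edges of $X^{(\tau)}$ which meet a vertex of degree
at most $d = \frac{1}{100} \log n$. Under the usual coupling, $X^{(\tau)}$ \whp\
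contains $G_{n,p}$ for $p = \frac{0.99 \log n}{n}$, because the latter has
isolated vertices. In this $G_{n,p}$, with $\mu = (n-1)p$, the expected number
of vertices of degree at most $d$ is at most $n e^{-\mu} (e\mu/d)^d \leq
n^{0.07}$. Hence \whp\ $|K| \leq n^{0.1} d \leq n^{1/3}$, and also $\tau \geq
\frac{1}{3} n \log n$.

Fix $\e > 0$ with $2 \e^{1/3} \leq e^{-200}$, and delete each edge outside $K$
with probability $\e$. Vertices of degree at most $d$ lose no edges. A vertex
of degree $d' > d$ loses more than a third of its edges with probability at
most $2^{d'} \e^{d'/3} \leq n^{-2}$. By Theorem \ref{th:resilient}, $\tau$ is
$\e$-stable. Finally, Lemma \ref{lem:pstar} gives $p_* |X| = O(n)$, and
\eqref{ineq:Lambda} gives $\Lambda \leq 3c \log n$ for large $n$. If $c$ is small
enough, then $C \Lambda p_* |X| \leq \frac{1}{3} n \log n$, and Theorem
\ref{th:main}(c) applies. \proofend

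\subsection{The extremal example}

Let $H$ be a matching with $r$ edges, where $1 \ll r \ll n$, and put $N =
\binom{n}{2}$. A fixed matching with $t \leq r$ edges lies in a random copy of
$H$ with probability $2^t (r)_t/(n)_{2t}$. It follows that $p_* = (1+o(1)) r/N$.
Fix $\e > 0$. At $p = (1+\e)r/N$, the graph $G_{n,p}$ \whp\ has $(1+\e+o(1))r$
edges, and only $o(r)$ intersecting pairs of edges, since the expected number
of such pairs is $O(r^2/n)$. So it contains $H$ \whp.

On the other hand, let $T$ be the number of independent uniform colors which
must be drawn in order to see $r$ different ones. It is a sum of independent
geometric variables with means $\k/i$, for $\k-r+1 \leq i \leq \k$. Therefore
$\E{T} \geq (r-1)\Lambda$, and by \eqref{ineq:L},
\begin{displaymath}
  \text{Var}[T] \leq \frac{\k}{\k-r+1} \cdot \E{T}
  \leq \frac{(r-1)\Lambda}{\log r} \cdot \E{T}
  \leq \frac{\E{T}^2}{\log r}.
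\end{displaymath}
Chebyshev's inequality gives $T \geq (1-o(1))\Lambda r$ \whp. So at $p = (1-\e)
\Lambda r/N$, the graph $G_{n,p,\k}$ \whp\ shows fewer than $r$ colors, and has
no rainbow copy of $H$. This proves that the factor $\Lambda$ in Theorem
\ref{th:main}(a) is asymptotically best possible, for every sequence $\k \geq
r$. Taking $\Lambda$ large, it also proves that Theorem \ref{th:main}(b) is
false for any $C < 1$.

\section{Concluding remarks}
\label{sec:conclusion}

Theorem \ref{th:main}(a) and Theorem \ref{th:cost} allow a palette with no
spare colors. Parts (b) and (c) need $\Lambda p_*$ to be small compared with
the threshold, and in our applications this requires some spare colors. In
particular, Corollary \ref{cor:examples}(b) answers the hitting time question
of Frieze and Loh only for $\k \geq n + n^{1-c}$, and our argument does not
reach $\k = n$. The reason is that we use one set of edges to overcome the
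local obstructions, and a disjoint set to collect the last colors. With an
exact palette, the same edges have to do both jobs. There is also a further
obstruction in general, since a color is useless unless it appears in some
copy of $H$.

\begin{question}
  Let $H$ be a spanning graph of bounded degree, without isolated vertices,
  whose threshold is of larger order than $p_*(H)$. Color the random graph
  process from exactly $e(H)$ colors. Does a rainbow copy of $H$ appear \whp\
  at asymptotically the first time when every color lies in a copy of $H$?
\end{question}

It would also be interesting to find the best constant in Theorem
\ref{th:cost} when $\k = r$. We have shown that it lies between $e$ and 4. The
lower value is the one suggested by the first moment, since a set of size $r$
is rainbow with probability $r!/r^r = e^{-(1+o(1))r}$.

\end{document}
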